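\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[A short route through the geometric circle method]{A short route through\\ the geometric circle method}
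\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Browning and Sawin on the compactly supported cohomology of the space of polynomial curves on a smooth affine hypersurface of low degree. The proof applies in a wider range, and shows that their spectral sequence degenerates on the first page, as they conjectured.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $K$ be a field and let $f\in K[x_1,\dots,x_n]$ have degree $k\geq 3$, with leading form $f_0$. Suppose that the hypersurfaces
\[
X=\{f=0\}\subset\AA^n \quad\text{and}\quad Z=\{f_0=0\}\subset\PP^{n-1}
\]
are both smooth, and fix a non-zero vector $P\in K^n$ with $f_0(P)=0$. This paper concerns the space $M=\Mor_{d,P}(\AA^1,X)$ of solutions to $f(g)=0$ in vectors of polynomials $g(T)=PT^d+y(T)$ with $\deg y<d$. Its expected dimension is $d(n-k)$.

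Browning and Vishe \cite{BV} used the circle method over $\FF_q(T)$ to find the dimension of spaces of rational curves on smooth hypersurfaces of low degree. Browning and Sawin \cite{BS} then replaced the exponential sums by $\ell$-adic cohomology groups, and so reached the cohomology of $M$ itself. A parallel theory in the Grothendieck ring of varieties is due to Bilu and Browning \cite{BB}, and has been extended by Burel \cite{Burel}.

Write $\PConf_m$ for the variety of ordered $m$-tuples of distinct points of $\AA^1_{\overline K}$, and $\sgn$ for the sign character of $S_m$. For $m\geq0$ and $s\in\mathbb Z$ put
\[
E^{m,s}=\left(H^{s+mn}_c(\PConf_m,\Ql)\otimes H^{n-1}_c(X_{\overline K},\Ql)^{\otimes m}\otimes\sgn^{n-1}\right)^{S_m}.
\]
The main result of \cite{BS} is the following.

\begin{theorem}[Browning--Sawin]\label{t:BS}
Let $\ell$ be a prime. Suppose that $K$ has characteristic $0$, or that it has characteristic $p>k$ and the order of $\ell$ modulo $p$ is even. Let $d\geq k-1\geq2$ and $n>2^k(k-1)$. Then there is a spectral sequence $E_r^{m,s}$, with differentials $d_r$ of bidegree $(r,1-r)$, such that:
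\begin{enumerate}
\item $E_1^{m,s}=E^{m,s}$ for $0\leq m\leq d$, and $E_1^{m,s}=0$ for all other $m$;
\item $d_r=0$ for every odd $r$;
\item it converges to a complex whose $i$th cohomology group is isomorphic to the $\Ql$-vector space $H_c^{i+2d(n-k)}(M_{\overline K},\Ql)$ whenever
\begin{equation}\label{eq:old}
i>-4\left(\left\lfloor\frac d{k-1}\right\rfloor\left(\frac n{2^k}-k+1\right)-1\right).
\end{equation}
\end{enumerate}
\end{theorem}

We shall deduce this from a stronger statement, which turns out to be easier to prove.

\begin{theorem}\label{t:main}
Let $\ell$ be a prime such that $k\ell$ is invertible in $K$. Let $d\geq k-1\geq 2$ and $n\geq3$. Then
\[
H_c^{i+2d(n-k)}(M_{\overline K},\Ql)\cong\bigoplus_{m=0}^dE^{m,i-m}
\]
as $\Ql$-vector spaces, whenever
\begin{equation}\label{eq:new}
i>2kd-n\left\lfloor\frac d{k-1}\right\rfloor.
\end{equation}
\end{theorem}

In the range \eqref{eq:new} we have $-i<d(n-3)$, so that $E^{m,i-m}=0$ for $m>d$ because $\dim\PConf_m=m$. Theorem~\ref{t:main} therefore confirms \cite[Conj.~1.3]{BS} whenever $k\ell$ is invertible in $K$. The range \eqref{eq:new} includes $i=0$ as soon as $n>2k(2k-3)$.

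We keep the framework of \cite{BS}, with the same Fourier inversion and the same major arcs. The calculation of the first page in \S\ref{s:major} is a condensed form of \cite[\S3]{BS}, and is proved here in full. The other two parts of their proof are replaced.

The first is the vanishing of the odd differentials. In \cite[\S4]{BS} this is obtained by repeating the major arc calculation over a moduli space of hypersurfaces and invoking a big monodromy theorem. In \S\ref{s:diff} we work with the single hypersurface $X$. The classes coming from the $m$th stratum of the major arcs are detected by evaluating a curve at $m$ points, and Artin's vanishing theorem shows that nothing is lost when the points collide. This disposes of all the differentials at once. The idea of studying a mapping space through evaluation maps and diagonals comes from topology, notably from Bendersky and Gitler \cite{BG}, and the outcome is an analogue of Snaith's splitting of a double loop space \cite{Snaith}. The induction on graphs that we use appears in \cite{EH} and \cite{BaS}.

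The second is the treatment of the minor arcs. In \cite[\S\S5--6]{BS} this rests on a cohomological form of Weyl differencing, the Lang--Weil estimate and the geometry of numbers. Pugin \cite{Pugin} proposed to use instead Katz's bound \cite{Katz} in terms of the singular locus of the phase, and Sawin \cite{Sawin} carried this out for diagonal forms. The work closest to ours is that of Hase-Liu \cite{HL26}, who treats arbitrary smooth forms in this way and counts points over $\FF_q(T)$ with $n$ quadratic in $k$. We follow the same strategy, and the quadratic threshold originates with him. He bounds the singular locus by analysing the pivots of a Hankel matrix and degenerating the Jacobian ideal \cite[Prop.~10]{HL26}. In \S\ref{s:minor} we simply exhibit a linear space that meets the singular locus only at the origin. The case of Katz's bound that we need then follows in a few lines from Bertini's theorem and Deligne's lemma on non-singular phases.

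\section{Overview of the argument}\label{s:overview}

It suffices to prove Theorem~\ref{t:main} when $K=\overline\FF_p$ with $p\nmid k\ell$. Indeed, let $A\subset K$ be the ring generated by $1/(k\ell)$, the coefficients of $f$ and the coordinates of $P$. After inverting a non-zero element of $A$, we may suppose that our hypotheses on $f$ and $P$ hold in every residue field of $A$. We may also suppose that the compactly supported cohomology sheaves of $M$, $X$ and $\PConf_m$, for $m\leq d$, are lisse over $A$. Each side of the desired isomorphism then has the same dimension at the generic point as at a closed point, and closed points have finite residue fields.

From now on $K=\overline\FF_p$. Varieties may be reducible, and points are closed points. We extend coefficients to $\Lambda=\overline{\mathbb Q}_\ell$, omit constant coefficients from the notation, and ignore Tate twists. Fix a non-trivial additive character of $\FF_p$, and write $\cL(\phi)$ for the pullback of the associated Artin--Schreier sheaf along a function $\phi$.

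We use the standard formalism of \'etale cohomology \cite{SGA4,SGA45}. This includes excision, the K\"unneth formulae, Poincar\'e duality, the Gysin sequence, and Artin's theorem that an affine variety has no cohomology above its dimension. Three further facts will be cited by name.

\begin{itemize}
\item[(F)] Let $Y\to Y'$ be a morphism of varieties and let $\mathcal F$ be a constructible sheaf on $Y$. If the groups $H^j_c(-,\mathcal F)$ vanish on every fibre for $j>a$, then $H^j_c(Y,\mathcal F)=0$ for $j>a+2\dim Y'$. If they vanish on every fibre for all $j$, then they also vanish on $Y$. This is proper base change combined with the Leray spectral sequence.
\item[(L)] If $G$ is a polynomial of degree $1$ on $\AA^N$, then $H^j_c(\AA^N,\cL(G))=0$ for all $j$.
\item[(D)] If $G$ is a polynomial on $\AA^N$ of degree prime to $p$, whose leading form defines a smooth hypersurface in $\PP^{N-1}$, then $H^j_c(\AA^N,\cL(G))=0$ for $j\neq N$. This is \cite[Lemme~8.5(i)]{Deligne}.
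\end{itemize}

Orthogonality of characters takes the following form.

\begin{lemma}\label{l:orth}
Let $E\to Y$ be a vector bundle of rank $r$, and let $\phi$ be a function on $E$ that is linear on each fibre. Let $Y_0\subset Y$ be the closed set over which $\phi$ vanishes identically. Then restriction to $E|_{Y_0}$, followed by integration along the fibres, is an isomorphism
\[
H^j_c(E,\cL(\phi))\cong H^{j-2r}_c(Y_0).
\]
It is compatible with products, with automorphisms of the data, and with extension by zero from open subsets of $Y$.
\end{lemma}

\begin{proof}
The part of $E$ over $Y-Y_0$ has no cohomology, by (L) and (F), and $\cL(\phi)$ is constant on $E|_{Y_0}$. Both restriction and integration have the stated compatibilities.
\end{proof}

Let $R_j=H^0(\PP^1,\cO(j))$ be the space of polynomials in $T$ of degree at most $j$, with $R_j=0$ for $j<0$. When speaking of degrees, zeros and divisibility, we regard its elements as binary forms of degree $j$. Put
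\[
V=\{PT^d+y:y\in R_{d-1}^n\}\cong\AA^{nd},\qquad \TT=R_{kd-1}^\vee\cong\AA^{kd}.
\]
Since $f_0(P)=0$, we have $f(g)\in R_{kd-1}$ for all $g\in V$. We call $\alpha(f(g))$, for $\alpha\in\TT$ and $g\in V$, the \emph{phase}. For any variety $Y$ mapping to $\TT$, we define
\[
I^j(Y)=H^j_c\big(Y\times V,\cL(\alpha(f(g)))\big).
\]
This plays the role of the integral of the exponential sum over $Y$. Lemma~\ref{l:orth}, applied to the bundle $\TT\times V\to V$, gives
\begin{equation}\label{eq:inversion}
I^{i+2nd}(\TT)\cong H^{i+2d(n-k)}_c(M).
\end{equation}

For $\beta\in R_N^\vee$ and $h\in R_j$, define $h\beta\in R_{N-j}^\vee$ by $(h\beta)(v)=\beta(hv)$.

\begin{definition}
A \emph{denominator} of $\beta\in R_N^\vee$ is a non-zero form $h_0$ of least degree such that $h_0\beta=0$. We denote this degree by $\deg\beta$, and put
\[
A_m=\{\alpha\in\TT:\deg\alpha\leq m\}.
\]
The \emph{major arcs} are $A_d$ and the \emph{minor arcs} are $\TT-A_d$.
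\end{definition}

Thus $A_{-1}=\emptyset$ and $A_0=\{0\}$. The set $A_m$ is closed, being the locus where the linear map $h\mapsto h\alpha$ on $R_m$ has a non-zero kernel. It is the set called $A_m^{kd}$ in \cite{BS}, described in the language of \cite{HL24}. The only property of denominators that we need is the following classical one (compare \cite[Lemma~13]{HL24}).

\begin{lemma}\label{l:denom}
Let $h_0$ be a denominator of $\beta\in R_N^\vee$. If $h\in R_j$ satisfies $h\beta=0$, and $2j\leq N+1$, then $h_0$ divides $h$.
\end{lemma}

\begin{proof}
We may assume that $h\neq0$, so that $j_0=\deg\beta\leq j$. Let $h_1=\gcd(h_0,h)$ have degree $j_1$. Inside $h_1R_{N-j_1}$, the subspaces $h_0R_{N-j_0}$ and $hR_{N-j}$ have codimensions $j_0-j_1$ and $j-j_1$. Their intersection consists of the multiples of $h_0h/h_1$. This form has degree at most $N+1$, so the intersection has codimension $j_0+j-2j_1$. Hence the two subspaces span $h_1R_{N-j_1}$. It follows that $h_1\beta=0$, and so $j_1=j_0$.
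\end{proof}

The next three results are proved in \S\ref{s:major}, \S\ref{s:diff} and \S\ref{s:minor} respectively, under the hypotheses of Theorem~\ref{t:main}. We write
\[
e=\left\lfloor\frac d{k-1}\right\rfloor\geq1.
\]

\begin{proposition}\label{p:major}
For $0\leq m\leq d$ and all $i$, we have $I^{i+2nd}(A_m-A_{m-1})\cong E^{m,i-m}\otimes\Lambda$.
\end{proposition}

\begin{proposition}\label{p:diff}
For $0\leq m\leq d$ and all $j$, the map $I^j(A_m-A_{m-1})\to I^j(A_m)$ is injective.
\end{proposition}

\begin{proposition}\label{p:minor}
We have $I^{i+2nd}(\TT-A_d)=0$ for $i>2kd-ne$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:diff}, the excision sequence breaks into short exact sequences
\begin{equation}\label{eq:ses}
0\to I^j(A_m-A_{m-1})\to I^j(A_m)\to I^j(A_{m-1})\to0,
\end{equation}
for $0\leq m\leq d$. Proposition~\ref{p:major} therefore gives
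\[
I^{i+2nd}(A_d)\cong\bigoplus_{m=0}^dE^{m,i-m}\otimes\Lambda
\]
for every $i$. In the range \eqref{eq:new}, excision and Proposition~\ref{p:minor} show that this group is $I^{i+2nd}(\TT)$. We conclude by \eqref{eq:inversion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:BS}]
The hypotheses imply those of Theorem~\ref{t:main}. Take the complex with $\bigoplus_{m=0}^dE^{m,i-m}$ in degree $i$ and zero differential, filtered by $m$. Its spectral sequence has the required first page, and all of its differentials vanish.

It remains to check that \eqref{eq:old} implies \eqref{eq:new}, for which we need
\[
2kd\leq 4+4e(k-1)+ne(1-2^{2-k}).
\]
The right hand side is at least $4+2^ke(k-1)$, since $n>2^k(k-1)$. The left hand side is at most $2ke(k-1)+2k(k-2)$. As $e\geq1$, it is enough that
\[
2k(k-2)\leq4+(2^k-2k)(k-1).
\]
This reads $6\leq8$ when $k=3$, and follows from $2^k\geq4k$ when $k\geq4$.
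\end{proof}

The spectral sequence constructed in \cite{BS} is the one attached to the filtration of $A_d$ by the $A_m$. By \eqref{eq:ses}, it too degenerates on the first page.

\section{The geometric major arcs}\label{s:major}

We begin by putting the point $\infty$ on the same footing as the other points of $\PP^1$. The total space of $\cO(d-1)^{\oplus n}$ has charts $(T,y)$ and $(t,\tilde y)$, related by $t=1/T$ and $\tilde y=t^{d-1}y$. Let $\cX$ be the hypersurface in it given in these charts by
\[
f(PT^d+y)=0\qquad\text{and}\qquad t^{kd-1}f\big(t^{-d}(P+t\tilde y)\big)=0.
\]
Since $f_0(P)=0$ and $d\geq2$, the second equation is polynomial, and at $t=0$ it becomes $\nabla f_0(P)\cdot\tilde y=0$. Here $\nabla f_0(P)\neq0$ because $Z$ is smooth. Thus $\cX\to\PP^1$ is smooth, with
\begin{equation}\label{eq:model}
\cX|_{\AA^1}\cong\AA^1\times X,\qquad\cX_\infty\cong\AA^{n-1}.
\end{equation}

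At a point $z\in\PP^1$ we use the local coordinate $t=T-z$, or $t=1/T$ if $z=\infty$, and write $F_z(t,y)$ for the above equation of $\cX$ in the corresponding chart. If $g=PT^d+y\in V$, and the section $y$ has local expression $y(t)$, then the section $f(g)\in R_{kd-1}$ has local expression $F_z(t,y(t))$.

Fix $0\leq m\leq d$ for this section and the next, and put $Q=(\PP^1)^m$ and $C=\PConf_m\subset Q$. For $x\in Q$, let $h_x\in R_m$ be a form with zeros $x_1,\dots,x_m$. Define
\[
B=\{(x,\alpha)\in Q\times\TT:h_x\alpha=0\},\qquad W=\{(x,g)\in Q\times V:h_x\mid f(g)\}.
\]
Then $B$ is a vector bundle of rank $m$ over $Q$, and the projection $B\to A_m$ is proper. Let $B^\circ\subset B$ be the inverse image of $A_m-A_{m-1}$. A subscript $C$ will denote the part lying over $C$. Lemma~\ref{l:orth}, applied to $B\times V\to Q\times V$, gives compatible isomorphisms
\begin{equation}\label{eq:BW}
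I^j(B)\cong H^{j-2m}_c(W),\qquad I^j(B_C)\cong H^{j-2m}_c(W_C).
\end{equation}

\begin{lemma}\label{l:order}
Pullback gives an isomorphism $I^j(A_m-A_{m-1})\cong I^j(B^\circ)^{S_m}$.
\end{lemma}

\begin{proof}
Since $2m\leq kd$, Lemma~\ref{l:denom} shows that the denominator of any $\alpha\in A_m-A_{m-1}$ is unique up to a scalar. Hence each fibre of the proper $S_m$-invariant map
\[
\nu:B^\circ\times V\to(A_m-A_{m-1})\times V
\]
is a single $S_m$-orbit. So $\nu$ is finite, and for any sheaf $\mathcal F$ the map $\mathcal F\to(\nu_*\nu^*\mathcal F)^{S_m}$ is an isomorphism on stalks. The lemma follows because taking $S_m$-invariants is exact.
\end{proof}

Next we show that denominators with a repeated zero, or a zero at $\infty$, contribute nothing.

\begin{lemma}\label{l:vanish}
The map $I^j(B_C^\circ)\to I^j(B^\circ)$ is an isomorphism.
\end{lemma}

\begin{proof}
By excision and (F), it is enough to show that $I^*(B^\circ_x)=0$ for each $x\in Q-C$. Let $\sum_zr_z[z]$ be the divisor of $h_x$. The elements of $B_x$ are the linear forms
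\[
\alpha(v)=\sum_z\sum_{i<r_z}a_{z,i}\,v_{z,i},
\]
where $v_{z,i}$ is the $i$th Taylor coefficient of $v\in R_{kd-1}$ at $z$. By Lemma~\ref{l:denom}, we have $\deg\alpha=m$ precisely when no proper divisor of $h_x$ kills $\alpha$. This means that $a_{z,r_z-1}\neq0$ at every zero $z$ of $h_x$. Since $m\leq d$, the Taylor coefficients $y_{z,i}\in K^n$ of $y\in R_{d-1}^n$, for $i<r_z$, form part of a linear coordinate system on $V$. The phase is a sum over $z$, in which the term for $z$ involves only the $a_{z,i}$ and $y_{z,i}$.

Suppose that $r=r_z\geq2$ for some $z$. Then $a_{z,0}$ is unconstrained. If we fix all the coordinates apart from $a_{z,0}$ and $y_{z,r-1}$, the phase becomes
\[
a_{z,0}F_z(0,y_{z,0})+a_{z,r-1}\nabla_yF_z(0,y_{z,0})\cdot y_{z,r-1}+\text{constant}.
\]
This has degree exactly $1$ in the free coordinates, since $a_{z,r-1}\neq0$ and the fibre $\cX_z$ is smooth.

Otherwise $r_\infty=1$. If we fix all the coordinates apart from $y_{\infty,0}$, the phase becomes $a_{\infty,0}\nabla f_0(P)\cdot y_{\infty,0}+\text{constant}$, which again has degree exactly $1$. In both cases we conclude by (L) and (F).
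\end{proof}

A simple finite zero contributes the middle cohomology of $X$.

\begin{lemma}\label{l:local}
Let $(a,u)$ be coordinates on $\AA^1\times\AA^n$. The group $H^j_c(\GG_m\times\AA^n,\cL(af(u)))$ vanishes for $j\neq n+1$. For $j=n+1$, the map
\[
H^j_c(\GG_m\times\AA^n,\cL(af(u)))\to H^j_c(\AA^1\times\AA^n,\cL(af(u)))\cong H_c^{j-2}(X)
\]
given by extension by zero and Lemma~\ref{l:orth} is an isomorphism.
\end{lemma}

\begin{proof}
The source vanishes for $j>n+2$, by (D) and (F) applied to the projection onto $\GG_m$. The locus $a=0$ has cohomology only in degree $2n>n+2$, so the map is an isomorphism for $j\leq n+2$. By Artin vanishing and duality, $H^j_c(X)=0$ for $j<n-1$. It remains to prove that $H^n_c(X)=0$.

The projective closure $\overline X=X\sqcup Z$ is smooth, and there is an exact sequence
\[
H^{n-1}(\overline X)\to H^{n-1}(Z)\to H^n_c(X)\to H^n(\overline X)\to H^n(Z).
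\]
By the weak Lefschetz theorem and duality, the cohomology of a smooth projective hypersurface outside the middle degree is spanned by powers of the hyperplane class. So the first map is surjective. The last is injective, since $H^n(\overline X)=0$ for odd $n$, while $n/2\leq\dim Z$ for even $n\geq4$.
\end{proof}

Over $C$ everything is a product. An element of $B_C$ is a linear form $\alpha(v)=\sum_ia_iv(x_i)$. An element $g=PT^d+y$ of $V$ is specified by the values $u_i=g(x_i)$, together with the quotient of $y$ on division by $\prod_i(T-x_i)$. This gives $S_m$-equivariant isomorphisms
\begin{equation}\label{eq:product}
\begin{split}
B_C\times V&\cong C\times(\AA^1\times\AA^n)^m\times\AA^{n(d-m)},\\
W_C&\cong C\times X^m\times\AA^{n(d-m)},
\end{split}
\end{equation}
with trivial action on the last factor. The phase is $\sum_ia_if(u_i)$, and $B^\circ_C$ is the locus where every $a_i$ is non-zero.

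Put $w=m(n-1)=\dim X^m$, so that $H^w_c(X^m)=H^{n-1}_c(X)^{\otimes m}$. The K\"unneth formula and Lemma~\ref{l:local} now yield the following.

\begin{lemma}\label{l:image}
The $S_m$-equivariant map $I^{*+2m}(B_C^\circ)\to I^{*+2m}(B_C)\cong H^*_c(W_C)$ is injective, and its image is the K\"unneth summand
\[
J=H^*_c(C)\otimes H^w_c(X^m)\otimes H_c^{2n(d-m)}(\AA^{n(d-m)}).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:major}]
By Lemmas~\ref{l:order}, \ref{l:vanish} and~\ref{l:image}, the group $I^{i+2nd}(A_m-A_{m-1})$ is the $S_m$-invariant part of $J$ in degree $i+2nd-2m$. The factor $H^*_c(C)$ then occurs in degree
\[
i+2nd-2m-w-2n(d-m)=(i-m)+mn.
\]
By the Koszul sign rule, $H^w_c(X^m)$ is $H^{n-1}_c(X)^{\otimes m}\otimes\sgn^{n-1}$ as a representation of $S_m$. The last factor of $J$ is the trivial representation. We therefore obtain $E^{m,i-m}\otimes\Lambda$.
\end{proof}

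\section{Vanishing of differentials}\label{s:diff}

To prove Proposition~\ref{p:diff} we shall show that the classes in $J$ remain non-zero on $W$, by pairing them with classes pulled back from $\cX^m$. For an open subset $\Omega$ of a variety, we write $\Lambda_\Omega$ for the constant sheaf on $\Omega$ extended by zero. In view of \eqref{eq:model}, we regard $(\AA^1\times X)^m$ as an open subset of $\cX^m$.

\begin{lemma}\label{l:extend}
Let $\Omega\subset\cX^m$ be the open set of $m$-tuples of distinct points of $\AA^1\times X$. For every $\omega\in H^w(X^m)$, the pullback of $\omega$ to $\Omega$ is the restriction of a class in $H^w(\cX^m,\Lambda_\Omega)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a simple graph on the vertices $1,\dots,m$. Let $\Omega_\Gamma\subset(\AA^1\times X)^m$ be the set of tuples whose entries at adjacent vertices are distinct, and put
\[
H^j(\Gamma)=H^j(\cX^m,\Lambda_{\Omega_\Gamma}).
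\]
We claim that $H^j(\Gamma)=0$ for $j>m(n-1)$, and that the conclusion of the lemma holds with $\Omega_\Gamma$ in place of $\Omega$. The lemma is the case of the complete graph. We prove the claim for all $m$ together, by induction on the number of edges.

Suppose that there are no edges. By Artin vanishing, $H^j(X)=0$ for $j>n-1$. The K\"unneth formula \cite[Th.~finitude, Cor.~1.11]{SGA45} therefore reduces us to the case $m=1$. Since $\cX_\infty\cong\AA^{n-1}$, we then have $H^j(\Gamma)=H^j(\cX)$ for $j\geq2$. Moreover, the Gysin sequence of the smooth divisor $\cX_\infty$ reads
\[
H^{j-2}(\AA^{n-1})\to H^j(\cX)\to H^j(\AA^1\times X)\to H^{j-1}(\AA^{n-1}).
\]
The middle map is surjective for $j\geq2$ and injective for $j\geq3$. Since $n\geq3$, the claim follows.

Now let $\epsilon$ be an edge of $\Gamma$. Let $\Gamma-\epsilon$ and $\Gamma/\epsilon$ be the simple graphs obtained by deleting and by contracting it. The complement of $\Omega_\Gamma$ in $\Omega_{\Gamma-\epsilon}$ is a copy of $\Omega_{\Gamma/\epsilon}$, lying in a closed diagonal $\cX^{m-1}\subset\cX^m$. Hence there is an exact sequence
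\[
H^{j-1}(\Gamma/\epsilon)\to H^j(\Gamma)\to H^j(\Gamma-\epsilon)\to H^j(\Gamma/\epsilon).
\]
If $j\geq m(n-1)$ then $j-1>(m-1)(n-1)$, so the outer terms vanish by induction. The middle map is then an isomorphism, and it is compatible with restriction to $\Omega_\Gamma$. Thus the claim for $\Gamma$ follows from the claim for $\Gamma-\epsilon$.
\end{proof}

\begin{lemma}\label{l:inject}
The map $H^*_c(W_C)\to H^*_c(W)$ is injective on $J$.
\end{lemma}

\begin{proof}
Let $(x,g)\in W$, with $g=PT^d+y$. Since $f(g)$ vanishes at $x_i$, the point of the graph of the section $y$ above $x_i$ lies on $\cX$. These $m$ points define a morphism
\[
\ev:W\to\cX^m.
\]
They are distinct and lie over $\AA^1$ exactly when $x\in C$, so that $\ev^{-1}(\Omega)=W_C$. On $W_C$, the composite of $\ev$ with $\Omega\to X^m$ is the projection in \eqref{eq:product}.

Let $\omega\in H^w(X^m)$, and denote its pullback to $W_C$ by the same letter. Pulling back the class in Lemma~\ref{l:extend}, we obtain an element of $H^w(W,\Lambda_{W_C})$ that restricts to $\omega$. We view it as a morphism $\Lambda\to\Lambda_{W_C}[w]$ in the derived category of $W$. The composite
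\[
\Lambda_{W_C}\to\Lambda\to\Lambda_{W_C}[w]
\]
is the extension by zero of its restriction to $W_C$, which is $\omega$. On applying $H^j_c(W,-)$, we find that cup product with $\omega$ factors as
\[
H^j_c(W_C)\to H^j_c(W)\to H^{j+w}_c(W_C).
\]
So if $\xi\in J$ maps to zero in $H^*_c(W)$, then $\xi\cup\omega=0$ for every $\omega\in H^w(X^m)$. By Poincar\'e duality the pairing between $H^w_c(X^m)$ and $H^w(X^m)$ is perfect, whence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:diff}]
Pullback along the proper map $B\to A_m$ gives a commutative square
\[
\begin{array}{ccc}
I^j(A_m-A_{m-1})&\longrightarrow&I^j(A_m)\\
\big\downarrow&&\big\downarrow\\
I^j(B^\circ)&\longrightarrow&I^j(B).
\end{array}
\]
The left arrow is injective by Lemma~\ref{l:order}. By Lemma~\ref{l:vanish} and \eqref{eq:BW}, the bottom arrow is identified with the composite
\[
I^j(B_C^\circ)\to H^{j-2m}_c(W_C)\to H^{j-2m}_c(W),
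\]
which is injective by Lemmas~\ref{l:image} and~\ref{l:inject}. Hence the top arrow is injective.
\end{proof}

\section{The geometric minor arcs}\label{s:minor}

Fix $\alpha\in\TT$ with $\deg\alpha>d$. As a function of $y\in R_{d-1}^n$, the phase $G(y)=\alpha(f(PT^d+y))$ is a polynomial of degree at most $k$. Its part of degree $k$ is
\[
G_0(y)=\alpha(f_0(y)).
\]
Let $\Sigma\subset R_{d-1}^n$ be the closed cone on which all the partial derivatives of $G_0$ vanish. We shall bound its dimension by looking at vectors $y$ with a large common factor. The next result is used to choose that factor.

\begin{lemma}\label{l:factor}
Let $\beta\in R_N^\vee$, and let $b\geq0$ satisfy $\deg\beta>b$ and $2(b+k-1)\leq N+1$. Then there is a non-zero linear form $\lambda$ such that $\deg(\lambda^{k-1}\beta)>b$.
\end{lemma}

\begin{proof}
Let $h_0$ be a denominator of $\beta$, and choose any non-zero $\lambda$ not dividing $h_0$. Suppose that $h\lambda^{k-1}\beta=0$ for a form $h$ of degree at most $b$. By Lemma~\ref{l:denom}, $h_0$ divides $h\lambda^{k-1}$, and hence divides $h$. Since $h_0$ has degree greater than $b$, this forces $h=0$.
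\end{proof}

\begin{lemma}\label{l:sing}
The cone $\Sigma$ has codimension at least $ne$ in $R_{d-1}^n$.
\end{lemma}

\begin{proof}
Let $\beta$ be the restriction of $\alpha$ to $R_{k(d-1)}$. Thus $\beta=\lambda_\infty^{k-1}\alpha$, where $\lambda_\infty$ is a linear form vanishing at $\infty$. Putting $b=(k-1)(e-1)$, we have
\[
\deg\beta\geq\deg\alpha-(k-1)>d-(k-1)\geq b.
\]
We apply Lemma~\ref{l:factor} successively $d-e$ times, starting from $\beta$. Each application lowers $N$ by $k-1$, and the last one has $N=d-1+(k-1)e$. So at every stage
\[
N+1\geq d+(k-1)e\geq2(k-1)e=2(b+k-1),
\]
as required. The product of the linear forms obtained is a non-zero $u\in R_{d-e}$ with
\begin{equation}\label{eq:u}
\deg(u^{k-1}\beta)>b.
\end{equation}

The derivative of $G_0$ at $y$ in the direction $\delta\in R_{d-1}^n$ is $\sum_i\beta(\partial_if_0(y)\,\delta_i)$. Hence $y\in\Sigma$ if and only if $\partial_if_0(y)\beta=0$ for $1\leq i\leq n$. Suppose that this holds for $y=uv$, with $v\in R_{e-1}^n$. Then the forms $\partial_if_0(v)\in R_b$ all kill $u^{k-1}\beta$, so they are zero by \eqref{eq:u}. Since $Z$ is smooth and $p\nmid k$, Euler's identity shows that the $\partial_if_0$ have no common zero except the origin. Thus $v$ vanishes at every point of $\PP^1$, and $v=0$.

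We have shown that the cone $\Sigma$ meets the $ne$-dimensional space $uR_{e-1}^n$ only at the origin. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:minor}]
Let $\alpha$ be as above, and let $L\subset R_{d-1}^n$ be a general linear subspace of dimension $ne$. By Lemma~\ref{l:sing}, $\PP(L)$ misses $\PP(\Sigma)$. By Bertini's theorem, it is transverse to the projective hypersurface $G_0=0$, which is smooth outside $\PP(\Sigma)$. Hence $G_0|_L$ is non-zero and defines a smooth hypersurface in $\PP(L)$.

The restriction of $G$ to any coset of $L$ has leading form $G_0|_L$. By (D), the coset therefore has cohomology only in degree $ne$. Applying (F) to the quotient map $R_{d-1}^n\to R_{d-1}^n/L$, we deduce that $I^j(\{\alpha\})=0$ for
\[
j>ne+2(nd-ne)=2nd-ne.
\]
This holds for every $\alpha$ in $\TT-A_d$, a variety of dimension at most $kd$. A final application of (F) gives $I^j(\TT-A_d)=0$ for $j>2nd-ne+2kd$.
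\end{proof}

\end{document}
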